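# A de Rham theorem for derivation based non-commutative differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The de Rham complex of a closed manifold computes its K-theory with complex coefficients. Dubois-Violette and Michor attached to every algebra $A$ a Morita invariant complex $\underline\Omega_{\rm Out}(A)$, built from the center and the outer derivations. We prove that this complex computes the K-theory of every compact non-commutative manifold with enough derivations. On the way we determine all derivations of such an algebra.

**Table of contents**

1. Introduction
2. Compact non-commutative manifolds and their Chern character
3. Preliminaries: elliptic actions of Lie groups
4. Reduction to nilpotent Lie algebras
5. A trace formula
6. The Lie algebra $\operatorname{Out}(A)$
7. The cohomology of $\underline\Omega_{\rm Out}(A)$

## 1. Introduction

In the calculus of Dubois-Violette [9] the derivations of an algebra $A$ serve as vector fields, and differential forms are Chevalley–Eilenberg cochains on them. Dubois-Violette and Michor [10] singled out a Morita invariant complex of this kind,
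$$\underline\Omega_{\rm Out}(A)=C_{Z(A)}(\operatorname{Out}(A),Z(A)).$$
It consists of the alternating forms on the Lie algebra of outer derivations which take values in the center $Z(A)$ and are multilinear over it. For $A=C^\infty(B)$ it is the de Rham complex of $B$. Our algebras will be Fréchet algebras, and we put $\operatorname{Out}(A)=\operatorname{Der}(A)/\overline{\operatorname{Int}}(A)$. Here derivations are continuous, and the closure refers to uniform convergence on bounded sets.

The de Rham complex owes its importance to the fact that it computes a topological invariant. The corresponding invariant of a non-commutative space is the K-theory of its C\*-algebra $\bar A$. So one should ask whether $\underline\Omega_{\rm Out}(A)$ computes it. Some hypothesis is needed, since many algebras have no outer derivations. We assume that $A$ has a trace and has enough derivations in an analytic sense: finitely many of them, closed under brackets over the center, have a Laplacian which behaves like that of a closed manifold (2.1). We then prove that $\operatorname{Out}(A)$ is a finitely generated projective $Z(A)$-module, and that the Chern character is an isomorphism
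$$K_*(\bar A)\otimes\mathbb C\;\cong\;H^*(\underline\Omega_{\rm Out}(A)).$$
This is theorem 2.2. The curvature which enters the Chern character is a Frölicher–Nijenhuis bracket, in the spirit of [4] and [10, 5.11].

A Chern character with values in Lie algebra cohomology was introduced by Connes [5], who computed it for the non-commutative 2-torus. Elliott [11] treated all non-commutative tori, and their derivations were described by Bratteli, Elliott and Jorgensen [3]. For Rieffel's quantum Heisenberg manifolds [21] the K-theory was found by Abadie [1], and its pairings with cyclic cocycles by Gabriel [13]. These computations start from an explicit description of the algebra. Here none is given, and the Lie algebra of derivations is arbitrary.

The proof has three parts. The algebra is a locally trivial bundle over the spectrum of its center, and in sections 3 and 4 we show that on a fiber a nilpotent Lie algebra of derivations suffices. For nilpotent Lie algebras we then prove an exact local trace formula in section 5. It embeds the test functions on a small piece of the Lie group into the tensor square of the algebra, and this embedding replaces a tubular neighborhood of the diagonal. In sections 6 and 7 we use it to find all derivations and to construct enough K-theory classes.

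Some ideas are borrowed. The use of complete positivity to bound multiplicities goes back to Høegh-Krohn, Landstad and Størmer [16]. For ergodic actions of $SU(2)$, theorem 4.1 follows from Wassermann's classification [23]. Our proof of it was suggested by the Zassenhaus lemma on small elements of discrete groups. The map in 5.2 is a local form of the translation map of Hopf–Galois theory. The use of a diagonal class in 7.1 follows the usual treatment of Poincaré duality [6].

## 2. Compact non-commutative manifolds and their Chern character

**2.1. Compact non-commutative manifolds.** Let $A$ be a unital complex \*-algebra with a faithful tracial state $\tau$. Suppose that $A$ acts by bounded operators on $L^2(A,\tau)$, and let $\bar A$ be its norm closure. We call $A$ a *compact non-commutative manifold* if the following hold.

1. $Z(A)=C^\infty(B)$ for a closed connected manifold $B$, which may be a point.
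2. The sections $\mathcal G$ of some transitive real Lie algebroid over $B$ act on $A$ by \*-derivations. The action is linear over $C^\infty(B,\mathbb R)$ and is given on $Z(A)$ by the anchor. Each $X\in\mathcal G$ has a divergence $\operatorname{div}X\in Z(A)$, that is, $\tau(Xa)=-\tau(a\operatorname{div}X)$.
3. For some finite set of generators $X_j$ of the module $\mathcal G$, the operator $\Lambda=1+\sum X_j^*X_j$ is essentially self-adjoint on $A$. Its closure satisfies $A=\bigcap_k\operatorname{dom}\Lambda^k$, and some $\Lambda^{-k}$ is Hilbert–Schmidt.

The norms $\|\Lambda^ka\|_2$ make $A$ a nuclear Fréchet space. If the center is trivial, $\mathcal G$ is just a finite dimensional Lie algebra acting by derivations which annihilate $\tau$.

Examples are $C^\infty(B)$, the sections of a bundle of matrix algebras, the simple smooth non-commutative tori, and the simple smooth quantum Heisenberg manifolds. So are tensor products of these, and bundles of irrational 2-tori with structure group $\mathbb T^2\rtimes SL_2(\mathbb Z)$. For ergodic actions of compact Lie groups the summability in (3) is automatic; see [16], [14].

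**2.2. Theorem.** *Let $A$ be a compact non-commutative manifold.*

1. *The map $\mathcal G_{\mathbb C}\to\operatorname{Out}(A)$ is surjective, and its kernel acts by inner derivations. The $Z(A)$-module $\operatorname{Out}(A)$ is finitely generated and projective.*
2. *The Chern character gives isomorphisms*
$$K_0(\bar A)\otimes\mathbb C\cong H^{\rm even}(\underline\Omega_{\rm Out}(A)),\qquad K_1(\bar A)\otimes\mathbb C\cong H^{\rm odd}(\underline\Omega_{\rm Out}(A)).$$

Part (1) is proved in 6.3 and part (2) in 7.2. We first localize over $B$, and then define the Chern character.

Let a connected Lie group $G$ act by trace preserving automorphisms $\alpha_g$ on a von Neumann algebra $M$ with a faithful normal tracial state. Let $\pi$ be the representation on $\mathcal H=L^2(M)$. We call the action *elliptic* if $\pi(h)$ is Hilbert–Schmidt for every $h\in C_c^\infty(G)$.

**2.3. Lemma.** *$A$ is the algebra of smooth sections of a locally trivial bundle over $B$. The fiber $F$ is the space of smooth vectors of an elliptic action of a Lie group $G$ on a finite factor. Over a trivializing chart, $\mathcal G$ is generated by the coordinate derivatives and $\mathfrak g$. The center valued trace $E$ maps $A$ onto $Z(A)$ and commutes with $\mathcal G$.*

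*Proof.* The $X_j$ commute up to terms of first order. By induction, $\langle\Lambda^ka,a\rangle$ is therefore equivalent to $\sum_{|I|\le k}\|X^Ia\|_2^2$, and it dominates $|\langle[\Lambda^k,X]a,a\rangle|$ for each $X\in\mathcal G$. The inclusion $A\subset\bar A$ is continuous by the closed graph theorem, so $A$ is a Fréchet algebra.

By the commutator theorem [12], the skew-symmetric operator $X+\frac12\operatorname{div}X$ generates a unitary group which acts on each $\operatorname{dom}\Lambda^k$. Since $\operatorname{div}X$ is a bounded perturbation, $X$ generates a smooth one-parameter group $e^{tX}$ on $A$. It consists of \*-automorphisms which are bounded on $L^2$, hence extend to $A''$. So $E$ commutes with $\mathcal G$ and with $\Lambda$. Thus $E(A)=Z(A)$, and the center of $A''$ is $L^\infty(B)$. By 2.1(2), $\tau$ restricts to a smooth positive density on $B$.

Fix $b\in B$. Let $M$ and $\mathcal H$ be the von Neumann algebra and the Hilbert space of the trace $a\mapsto E(a)(b)$, and let $F$ be the image of $A$ in $M$. Over a chart $U$ centered at $b$ the algebroid is the product of $TU$ with its isotropy Lie algebra $\mathfrak g$ [18]. Extend the coordinate fields $\partial_i$ and the elements of $\mathfrak g$ to global sections by a cut-off function. The flows of $\mathfrak g$ descend to smooth one-parameter groups on $F$, and these integrate to an action of the simply connected group $G$ [17].

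Send $a\in A$ to the function whose value at $t$ is the image of $e^{t_1\partial_1}\cdots e^{t_r\partial_r}a$ in $F$. Near $b$ the $\partial_i$ commute with each other and with $\mathfrak g$. So they become partial derivatives, and $\mathfrak g$ acts pointwise. After shrinking $U$, the parts of $L^2(A)$ and $A''$ over $U$ are identified with $L^2(U,\mathcal H)$ and $L^\infty(U)\bar\otimes M$. Hence $M$ is a factor.

Integration by parts shows that $C_c^\infty(U,\mathcal H^\infty)$ lies in the domain of every power of $\Lambda^*$, hence in $A$. This gives $F=\mathcal H^\infty$ and the local triviality. Finally, for $f\in C_c^\infty(U)$ the map $\xi\mapsto f\otimes\pi(h)\xi$ is bounded into every $\operatorname{dom}\Lambda^k$. So $\pi(h)$ is Hilbert–Schmidt. ∎

**2.4. The Chern character.** Grant 2.2(1) and choose a $Z(A)$-linear splitting $\nabla:\operatorname{Out}(A)\to\mathcal G_{\mathbb C}$. Then
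$$[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}=\operatorname{ad}\Theta(X,Y)$$
for a unique $A$-valued 2-form $\Theta$ with $E\Theta=0$. If $\Phi$ is the projection of $\operatorname{Der}(A)$ defined by $\nabla$, the left side is the Frölicher–Nijenhuis bracket $\frac12[\Phi,\Phi]$. The form $\nabla\Theta$ is central and is annihilated by $E$, so it vanishes.

Let $V$ be a finitely generated projective right module with a connection, so that $\nabla^V_X(va)=(\nabla^V_Xv)a+v\nabla_Xa$. Then $Rv=(\nabla^V)^2v+v\Theta$ is $A$-linear. With the trace induced by $E$ we put
$$\operatorname{ch}(V)=[\operatorname{tr}\exp(R/2\pi i)]\in H^{\rm even}(\underline\Omega_{\rm Out}(A)).$$
The class does not depend on $\nabla^V$, by transgression. Nor does it depend on the splitting: if $\nabla$ is replaced by $\nabla+\operatorname{ad}\gamma$ with $E\gamma=0$, and $\nabla^Vv$ by $\nabla^Vv-v\gamma$, then $R$ is unchanged. On $K_1$ the character is defined by suspension.

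This is the construction of [5] in the curved form of [15]. It is natural, and it is compatible with exterior products and Bott periodicity up to sign. We also use it for the action of a Lie algebra $\mathfrak c$, with $\Theta=0$ and an invariant scalar trace in place of $E$. It then takes values in $H^*(\mathfrak c)$, always with complex coefficients.

## 3. Preliminaries: elliptic actions of Lie groups

In this section $G$ acts elliptically on $(M,\tau)$ and $d=\dim G$. We write $L_x$ for left multiplication by $x$, $\Pi$ for the projection of $\mathcal H$ onto $\mathbb C1$, and $|g|$ for a Riemannian distance from $g$ to $e$. The sign $\lesssim$ denotes inequality up to a constant.

**3.1. Complete positivity.** Write $T\preceq T'$ if $T'-T$ is completely positive on $M$. Let $(e_k)$ be an orthonormal basis of self-adjoint vectors. The map $T\mapsto\sum Te_k\otimes e_k$ identifies the Hilbert–Schmidt operators with $L^2(M\bar\otimes M^{\rm op})$.

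If $T$ is completely positive, the functional $a\otimes b\mapsto\tau(aT(b))$ is positive. The positive cone of $L^2$ is self-dual, and a positive functional dominated by an element of this cone belongs to it. Hence
$$-T'\preceq T\preceq T'\quad\Longrightarrow\quad\|T\|_{HS}\le\|T'\|_{HS}.\tag{1}$$
In particular $\pi(f)$ is Hilbert–Schmidt for each bounded Borel function $f$ with compact support. Also, ellipticity can be tested on a single continuous $f\ge0$, $f\ne0$.

**3.2. Lemma.** *For bounded $f$ with compact support, $\pi(f)$ is bounded from $L^1(M)$ to $\mathcal H$ and from $\mathcal H$ to $M$. The smooth vectors form a nuclear Fréchet \*-subalgebra $F\subset M$, stable under holomorphic functional calculus. A set of smooth vectors of $L^1(M)$ on which every derivative is bounded in $L^1$ is relatively compact in $F$.*

*Proof.* Let $0\ne x\in M_+$. Since $\langle\alpha_gx,\alpha_{g'}x\rangle\ge0$, the number $\|\pi(f)x\|_2$ is monotone in $f$ in the sense of 3.1(1). It is also invariant under left translation of $f$.

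Fix $0\ne h\ge0$ in $C_c^\infty(G)$ and put $v=\pi(h)x/\|\pi(h)x\|_2$. Covering a compact set by translates of $\{h>0\}$ gives $\|\pi(g)v-v\|_2\lesssim|g|$ near $e$, uniformly in $x$. The operators $\pi(f)$ are compact, so these vectors $v$ form a relatively compact set of positive unit vectors. Hence $\tau(v)$ is bounded below, that is, $\|\pi(h)x\|_2\lesssim\tau(x)$. Monotonicity and duality give the first assertion.

On $\mathbb R$ we have $\delta_0=1_{[0,1]}+((1-t)1_{[0,1]})'$. Applying this along the one-parameter groups of a basis of $\mathfrak g$ gives
$$x=\sum_{|I|\le d}\pi(f_I)X^Ix\tag{1}$$
with bounded, compactly supported $f_I$. The other assertions follow from (1) and the first one. ∎

**3.3. Rescaling.** Suppose that $\mathfrak g=\mathfrak n\rtimes\mathfrak c$, and let $C$ be the connected subgroup with Lie algebra $\mathfrak c$. For a *scale* $s=(K,R)$, for $y\in\mathfrak n$, $z\in\mathfrak c$, and for $h\in C_c^\infty(\mathfrak g)$ put
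$$U_s(y+z)=\pi(\exp(y/R+z/K)),\qquad T_s(h)=\int_{\mathfrak g}h(v)U_s(v)\,dv.$$
We write $s\to\infty$ if $K,R\to\infty$. In the coordinates $v$ the group law then converges to addition, with all derivatives, on compact sets. For $c\in C$ we have $\pi(c)U_s(v)\pi(c)^{-1}=U_s(\operatorname{Ad}_cv)$.

Put $\hat h(p)=\int h(v)e^{ip(v)}dv$. Fix an even test function $h_0\ge0$ with integral 1 such that $h_0(0)>0$ and $\hat h_0>0$ everywhere. A convolution square multiplied by a Gaussian will do. Put $N(s)=\|T_s(h_0)\|_{HS}$.

For large $s$, a fixed ball in the coordinates $v$ is covered by a bounded number of right translates of a small ball. Right multiplication by a unitary preserves the Hilbert–Schmidt norm. So by 3.1, for $h$ supported in a fixed ball and $s$ large,
$$\|\Psi T_s(h)\|_{HS}\lesssim\|h\|_\infty\|\Psi T_s(h_0)\|_{HS}\qquad\text{for all }\Psi\succeq0.\tag{1}$$

**3.4. The asymptotic spectrum.** Let $s_n\to\infty$, write $U_n,T_n$ for $U_{s_n},T_{s_n}$, and fix a free ultrafilter $\omega$. Limits in $n$ are taken along $\omega$. The operators $T(h)=(T_n(h))$ on the Hilbert ultrapower $\mathcal H_\omega$ form a contractive \*-representation of the commutative algebra $L^1(\mathfrak g)$. So there is a closed set $S\subset\mathfrak g^*$ with
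$$\lim\|T_n(h)\|=\sup_S|\hat h|.$$
We call it the *asymptotic spectrum*. It is invariant under $\operatorname{Ad}^*C$, and $S=-S$ because $\pi$ commutes with $x\mapsto x^*$.

A vector $w\in\mathcal H_\omega$ has *momentum* $p$ if $T(h)w=\hat h(p)w$ for all $h$. This holds if and only if $(U_n(v_n))w=e^{ip(v)}w$ whenever $v_n\to v$. By a diagonal argument, every $p\in S$ is the momentum of a unit vector. These definitions do not use ellipticity.

## 4. Reduction to nilpotent Lie algebras

**4.1. Theorem.** *Let $G$ act elliptically on a finite factor $M$, with smooth algebra $F$, and let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak g$. Then $\mathfrak g=\mathfrak n+\mathfrak c$ for an ideal $\mathfrak n$ which acts by inner derivations of $F$. The nilpotent group of $\mathfrak c$ acts elliptically, with the same smooth vectors.*

We prove this in 4.5, after three lemmas. Choose $H\in\mathfrak c$ such that $\operatorname{ad}H$ is invertible on the Fitting complement $\mathfrak m$ of $\mathfrak c$. Let $\mathfrak n$ be the ideal generated by $\mathfrak m$. Then $\mathfrak n=\mathfrak m\oplus\mathfrak n_0$ with $\mathfrak n_0=\mathfrak n\cap\mathfrak c$.

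We replace $\mathfrak g$ by $\mathfrak n\rtimes\mathfrak c$, which maps onto it. The action remains elliptic, and 3.3 applies. Each element of $\mathfrak n_0$ now acts on $M$ in the same way as some element of $\mathfrak c$.

**4.2. Lemma.** *For small $\varepsilon>0$ there are maps $\Psi_\varepsilon\succeq0$, self-adjoint and uniformly bounded on $\mathcal H$, with the following properties. The constant $\kappa$ does not depend on $\varepsilon$.*

1. *$\Psi_\varepsilon\to\Pi$ strongly as $\varepsilon\to0$.*
2. *$\Psi_\varepsilon\succeq\delta_\varepsilon\operatorname{id}$ for some $\delta_\varepsilon>0$.*
3. *For $g$ near $e$ we have $\pm(\pi(g)\Psi_\varepsilon\pi(g)^{-1}-\Psi_\varepsilon)\preceq\kappa|g|\Psi_\varepsilon$, and this difference has norm at most $\kappa|g|$.*
4. *$\Psi_\varepsilon\preceq\kappa\Psi_\varepsilon^2$.*

*Proof.* Let $\iota$ be a Hilbert–Schmidt map from a Hilbert space into $\mathcal H$. It defines a completely positive map $\Psi_\iota(x)=\sum\iota(a_k)\,x\,\iota(a_k)^*$ from $M$ to $L^1(M)$, where $(a_k)$ is any orthonormal basis. For bounded $J$ we have
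$$\Psi_{\iota J}\preceq\|J\|^2\Psi_\iota.\tag{5}$$

Let $\mathcal K$ be the completion of $F$ in the norm $(\sum_{|I|\le d}\varepsilon^{2|I|}\|X^Ix\|_2^2)^{1/2}$. Define $\mathcal K'$ in the same way with $|I|\le2d$. Choose self-adjoint orthonormal bases $(a_k)$ and $(b_k)$ of these spaces in $F$, with $a_0=1$. Put $\mu=\sum\|a_k\|_2^2$ and $\mu'=\sum\|b_k\|_2^2$.

Let $s=(1/\varepsilon,1/\varepsilon)$. Formula 3.2(1) for the basis $\varepsilon X_j$, together with 3.3(1), gives $\mu\lesssim N(s)^2$. Since $T_s(h_0):\mathcal H\to\mathcal K'$ is uniformly bounded, $N(s)^2\lesssim\mu'\le\mu$. Define
$$\Psi_\varepsilon(x)=\mu^{-1}\sum a_kxa_k,\qquad\rho=\Psi_\varepsilon(1),\qquad\rho'=\mu'^{-1}\sum b_k^2.$$
Property (2) holds because $a_0=1$.

On $\mathcal K$ the operators $\pi(g)^{\pm1}$ have norm $1+O(|g|)$, so (5) gives the order inequality in (3). It follows that $\rho$ lies between $(1\pm O(\eta))\pi(f)\rho$ for every smooth probability density $f$ supported in $|g|\le\eta$. Since $\tau(\rho)=1$, lemma 3.2 shows that the elements $\rho$ form a relatively norm compact subset of $M$. The norm of a completely positive map $\Psi$ on $\mathcal H$ is at most $(\|\Psi1\|\,\|\Psi^*1\|)^{1/2}$. This gives the uniform bound and the rest of (3).

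For a unitary $u\in F$, the operators $L_u^{\pm1}$ have norm $1+O(\varepsilon)$ on $\mathcal K$. By (5), $\|\operatorname{Ad}u\circ\Psi_\varepsilon-\Psi_\varepsilon\|\to0$. As $M$ is a factor, $\rho\to1$ in norm. By taking adjoints, $\Psi_\varepsilon(u^*xu-x)\to0$. These vectors span a dense subspace of $1^\perp$, so (1) follows. The same argument gives $\rho'\to1$.

For $|I|\le d$ the map $\varepsilon^{|I|}X^I:\mathcal K'\to\mathcal K$ is a contraction. Hence
$$\sum_k(\varepsilon^{|I|}X^Ib_k)^2\le\mu\rho.\tag{6}$$
By the Leibniz rule and the Cauchy–Schwarz inequality, the elements $\varepsilon^{|I|}X^I\rho'$ are uniformly bounded in $M$. So multiplication by $\rho'^{-1}$ is uniformly bounded on $\mathcal K$. Put
$$Jx=\mu'^{-1}\sum_kb_k\otimes b_k\rho'^{-1}x\in\mathcal K\otimes\mathcal K.$$
By (6), $\|J\|^2\lesssim\mu/\mu'^2\lesssim1/\mu$. The multiplication map $\iota:\mathcal K\otimes\mathcal K\to\mathcal H$ satisfies $\Psi_\iota=\mu^2\Psi_\varepsilon^2$ and $\iota Jx=x$. Now (5) gives (4). ∎

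**4.3. Lemma.** *For all large $K$ we have $\sup_{R\ge K}N(K,R)<\infty$. The action of $C$ is elliptic.*

*Proof.* The second assertion follows from the first and 3.1, by taking the strong limit of $T_{(K,R)}(h_0)$ as $R\to\infty$.

Suppose that the supremum is infinite for a sequence $K_n\to\infty$. Write $T_{n,R}=T_{(K_n,R)}(h_0)$. By 4.2(1) we can choose $\Psi_n=\Psi_{\varepsilon_n}$ with $\varepsilon_n\to0$ such that $\Psi_nT_{n,nK_n}$ and $\Psi_n^2T_{n,nK_n}$ tend to $\Pi$ in Hilbert–Schmidt norm. By 4.2(2) and continuity there is a first $R_n\ge nK_n$ with
$$\|\Psi_n^2T_{n,R_n}\|_{HS}=2.\tag{1}$$
By 4.2(4),
$$\|\Psi_nT_{n,R}\|_{HS}\le2\kappa\qquad\text{for }nK_n\le R\le R_n.\tag{2}$$
Use the scales $s_n=(K_n,R_n)$ and put $\Psi=(\Psi_n)$. By 4.2(3), $\Psi$ commutes with all $T(h)$. So $Q=\Psi T(h_0)$ is a self-adjoint Hilbert–Schmidt operator on $\mathcal H_\omega$, and $Q1=1$.

*We have $Q\ne\Pi$.* Suppose that $Q=\Pi$. Since $\hat h_0$ has no zeros, $\Psi T(h)=\hat h(0)\Pi$ for all $h$. Put $\Xi_n=\Psi_nT_n(h_0)$. By 4.2(3), 3.3(1) and (2),
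$$\|U_n(v)\Xi_n-\Xi_n\|_{HS}\lesssim|v|\qquad\text{for }|v|\le1.$$
For a probability density $h$ supported in $|v|\le\eta$ it follows that
$$\lim\|\Psi_n\Xi_n\|_{HS}\le\lim\|\Psi_nT_n(h)\Xi_n\|_{HS}+O(\eta)=\lim\|\Pi\Xi_n\|_{HS}+O(\eta)=1+O(\eta).$$
For small $\eta$ this contradicts (1).

Now let $nK_n\le R_n'\le R_n$, and define $U_n'$, $T'$, $Q'$ with the scales $(K_n,R_n')$. By (2), $Q'$ is Hilbert–Schmidt as well.

*Every nonzero eigenvalue of $Q'$ is an eigenvalue of $Q$.* Its eigenspace is finite dimensional and invariant under $\Psi$ and all $T'(h)$. So it contains a unit vector $w$ which has a momentum $p$ for $T'$ and satisfies $\Psi w=\lambda w$ with $\lambda\ne0$.

For $c\in C$ near $e$, the vector $\pi(c)w$ has momentum $\operatorname{Ad}_c^*p$, and $\|Q'\pi(c)w\|$ is bounded below by 4.2(3). Vectors with different momenta are orthogonal, so only finitely many momenta occur in this way. Thus $p$ is fixed by $C$ and vanishes on $\mathfrak m$. For $y\in\mathfrak n_0$ there is $z\in\mathfrak c$ with $U_n'(y)=U_n'(K_nz/R_n')$, and $K_n/R_n'\to0$. So $p$ vanishes on all of $\mathfrak n$. Since $U_n(y+z)=U_n'(R_n'y/R_n+z)$, the vector $w$ has momentum $p$ for $T$ as well. Hence $Qw=Q'w$.

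Consequently $\|Q'-\Pi\|$ lies in a countable set which does not depend on $(R_n')$. But $\|\Psi_nT_{n,R}-\Pi\|$ is continuous in $R$. By a suitable choice of $(R_n')$ we can therefore give $\|Q'-\Pi\|$ any value between $0$ and $\|Q-\Pi\|>0$. This is a contradiction. ∎

**4.4. Lemma.** *For any scales $s_n\to\infty$ the asymptotic spectrum $S$ is a closed subgroup of $\mathfrak g^*$. It carries a Haar measure $\nu$ such that*
$$\lim N(s_n)^{-2}\|T_n(h)\|_{HS}^2=\int|\hat h|^2d\nu.\tag{1}$$

*Proof.* Write $N_n=N(s_n)$. By 3.3(1) the left side of (1) is a continuous, positive, translation invariant quadratic form in $h$. The Bochner–Schwartz theorem gives a measure $\nu\ne0$ satisfying (1). Its support lies in $S$, because $\|T_n(h')T_n(h)\|_{HS}\le\|T_n(h')\|\,\|T_n(h)\|_{HS}$.

Define $\rho_n(h)=N_n^{-2}\sum_k(T_n(h)e_k)(T_n(h)e_k)^*$, so that
$$\|L_xT_n(h)\|_{HS}^2=N_n^2\,\tau(x^*x\rho_n(h)).\tag{2}$$
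We have $\alpha_c\rho_n(h)=\rho_n(c\cdot h)$, where $c\in C$ acts on densities through $\operatorname{Ad}_c$. So by 3.3(1) all $\mathfrak c$-derivatives of $\rho_n(h)$ are bounded in $L^1$. We apply 3.2 to $C$, as 4.3 allows. It shows that the $\rho_n(h)$ form a relatively norm compact set. It also bounds $\|\rho_n(h)\|$ by a multiple of $\|h\|_{C^d}^2$, for $h$ supported in a fixed ball.

For $x\in F$ and $p\in\mathfrak g^*$ we have
$$T_n(h)L_x-L_xT_n(he^{ip})=\int h(v)L_{\beta_n(v)}U_n(v)\,dv,\qquad\beta_n(v)=U_n(v)x-e^{ip(v)}x.\tag{3}$$
Cut off $\beta_n$ outside the support of $h$ and expand it in a Fourier series $\sum_j\beta_{n,j}e^{iq_j}$. The right side of (3) becomes $\sum_jL_{\beta_{n,j}}T_n(he^{iq_j})$.

First let $p=0$ and let $x$ be a fixed unitary. Then $\sum_j\|\beta_{n,j}\|\to0$, so (3) is $o(N_n)$ in Hilbert–Schmidt norm. Hence $x\rho_n(h)x^*-\rho_n(h)\to0$ in $L^1$. Since $M$ is a factor,
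$$\rho_n(h)\to\int|\hat h|^2d\nu\quad\text{in the norm of }M.\tag{4}$$

Next let $p\in S$, and let $(w_n)$ be a unit vector of momentum $p$. We may take $w_n=T_n(h_0)w_n'$ with $(w_n')$ bounded. For $x=w_n$ the functions $\beta_n$ tend to zero in $C^\infty(\mathfrak g,\mathcal H)$. By (2) and the bound on $\rho_n$, expression (3) is again $o(N_n)$.

We compute the norms of the two terms on the left of (3) by (2) and (4), taking the adjoint of the first. This gives
$$\int|\hat h(q)|^2d\nu(q)=\int|\hat h(q+p)|^2d\nu(q).$$
So $\nu$ is invariant under $S$, and $S+\operatorname{supp}\nu\subset\operatorname{supp}\nu\subset S$. As $S=-S$, it follows that $S=\operatorname{supp}\nu$ is a group. ∎

**4.5. Proof of theorem 4.1.** Write $\mathfrak g^*=\mathfrak m^*\oplus\mathfrak m^\perp$ for the Fitting decomposition under $H$. Let $S$ be an asymptotic spectrum and $p\in S$. The curve $\operatorname{Ad}^*(\exp tH)p-p$ lies in the identity component of $S$, which is a linear subspace. So this subspace contains $(\operatorname{ad}^*H)^dp$. Therefore either $S\subset\mathfrak m^\perp$, or $S$ contains a line in $\mathfrak m^*$.

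The first case occurs for some scales. By 4.3 we can choose $R_n\ge K_n\to\infty$ with $N(K_n,R)\le2N(K_n,R_n)$ for all $R\ge R_n$. Then $\int\hat h_0(p_{\mathfrak n}/\lambda,p_{\mathfrak c})^2d\nu\le4$ for all $\lambda\ge1$. By Fatou's lemma the measure $\hat h_0(0,p_{\mathfrak c})^2\nu$ is finite. So it cannot be invariant under a line in $\mathfrak m^*$.

It follows that the first case always occurs. Define $h_1$ by $\hat h_1(p)=|p_{\mathfrak m}|^2\hat h_0(p)$ and consider the continuous function $s\mapsto\|T_s(h_1)\|$. Its limit along a sequence of scales is $0$ in the first case, and at least $\min_{|p|=1}\hat h_0(p)>0$ in the second. The sets $\{K,R\ge K_0\}$ are connected, so both cases cannot occur.

Now consider the action of $\mathfrak n$ alone, at any scales $R_n\to\infty$, with asymptotic spectrum $S_{\mathfrak n}\subset\mathfrak n^*$. Let $(w_n)$ be a unit vector of momentum $p\in S_{\mathfrak n}$. If $K_n\to\infty$ fast enough, $(w_n)$ has momentum $(p,0)$ for the scales $(K_n,R_n)$. Hence $p$ vanishes on $\mathfrak m$. But $S_{\mathfrak n}$ is invariant under $G$, and $\mathfrak m$ generates the ideal $\mathfrak n$. So $S_{\mathfrak n}=\{0\}$.

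Suppose that the Laplacian $\Delta$ of $\mathfrak n$ is unbounded. Choose $R_n\to\infty$ and unit vectors $w_n$ in its spectral subspaces for $[R_n^2/2,R_n^2]$. Then $\|U_n(y)w_n-w_n\|\le|y|$. Since $S_{\mathfrak n}=\{0\}$, this gives $T_n(h_0)w_n-w_n\to0$, and also $\|R_n^{-2}\Delta T_n(h_0)\|\to0$. Hence $R_n^{-2}\langle\Delta w_n,w_n\rangle\to0$, a contradiction. So each $Y\in\mathfrak n$ is bounded on $\mathcal H$.

The unitary group of $F$ acts on $\mathcal H$ by the affine isometries $\xi\mapsto u\xi u^*+Y(u)u^*$, and the orbits are bounded. A fixed point $\xi_Y$ satisfies $Y=\operatorname{ad}\xi_Y$. It is unique if we require $\tau(\xi_Y)=0$. Then $Y\mapsto\xi_Y$ is linear and $G$-equivariant, so $\xi_Y\in F$.

Finally, the smooth vectors for $C$ form an algebra containing $F$, by 3.2. It is stable under $\mathfrak c$ and under $\operatorname{ad}F$, hence under $\mathfrak g$. So it equals $F$. ∎

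## 5. A trace formula

In this section a simply connected nilpotent Lie group $C$ acts elliptically and ergodically on $(M,\tau)$, and $\mathfrak c$ acts faithfully. We do not assume that $M$ is a factor. Let $P$ be the smooth algebra and $\mathfrak z$ the center of $\mathfrak c$. For $\beta\in C_c^\infty(C,P)$ put
$$I(\beta)=\int_CL_{\beta(g)}\pi(g)\,dg.$$
This operator and its adjoint map $\mathcal H$ into $P$. So it is of trace class, and its kernel lies in $P\hat\otimes P$.

The group $\exp\mathfrak z$ commutes with the compact operators $\pi(h)$. Hence $\mathcal H$ is the sum of its nonzero eigenspaces $\mathcal H_\chi$, for characters $e^{i\chi}$ with $\chi$ in a subset $\Gamma\subset\mathfrak z^*$. Put $P_\chi=P\cap\mathcal H_\chi$.

**5.1. Proposition.**

1. *$\Gamma$ is a lattice in $\mathfrak z^*$. For each $\chi\in\Gamma$ there are finitely many $x_j\in P_\chi$ with $\sum x_jx_j^*=1$. The kernel of the action of $\mathfrak c$ on $P_0$ is $\mathfrak z$.*
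2. *For a suitable Haar measure and all $\beta$ supported in a suitable neighborhood of $e$,*
$$\operatorname{Tr}I(\beta)=\tau(\beta(e)).$$

*Proof.* We use induction on $\dim\mathfrak c$. If $\mathfrak c=0$ then $P=\mathbb C$, and there is nothing to prove.

Let $0\ne x\in P_\chi$. By ergodicity, the scalar $\tau(xx^*)$ lies in the $L^2$-closed convex hull of the orbit of $xx^*$. Applying $\pi(h):\mathcal H\to M$ for a probability density $h$, we see that it lies in the norm closed convex hull. So some finite convex combination of the $\alpha_g(x)\alpha_g(x)^*$ is invertible in $P_0$. Multiplying by its inverse square root we obtain the $x_j$. It follows that $\Gamma$ is a group. It spans $\mathfrak z^*$, because $\mathfrak z$ acts faithfully.

Let $X\in\mathfrak c$ vanish on $P_0$. From $x=\sum x_j(x_j^*x)$ we see that $X$ acts on $P_\chi$ as left multiplication by $c_X=\sum X(x_j)x_j^*$, and $c_X$ is determined by this property. The map $X\mapsto c_X$ is therefore equivariant. Its image is a unipotent unitary representation, hence trivial, so $c_X$ is a scalar. Thus $X$ commutes with $\mathfrak c$ on $P$, and $X\in\mathfrak z$.

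So the induction hypothesis applies to $P_0$ and $C/\exp\mathfrak z$. The map $x\mapsto(x_j^*x)_j$ is an isometry of $\mathcal H_\chi$ into a sum of copies of $\mathcal H_0$. Therefore the compression of $I(\beta)$ to $\mathcal H_\chi$ has the same trace as the operator $I(\beta_\chi)$ on $\mathcal H_0$, where
$$\beta_\chi(g)=\sum_jx_j^*\,\beta(g)_0\,\alpha_g(x_j)$$
and $\beta(g)_0$ is the component of $\beta(g)$ in $P_0$.

Integrate $\beta_\chi$ over $\exp\mathfrak z$ and apply (2) for $P_0$. If $\beta$ is supported in a small neighborhood of $e$, which does not depend on $\chi$, the trace is
$$\int_{\mathfrak z}\tau(\beta(\exp z))\,e^{i\chi(z)}dz.\tag{3}$$
These numbers are absolutely summable over $\Gamma$, since $I(\beta)$ is of trace class. Taking $\beta$ scalar, nonnegative and positive at $e$, we see that $\Gamma$ is discrete. This proves (1).

By the Poisson summation formula, the sum of (3) over $\Gamma$ is a positive constant times $\sum_z\tau(\beta(\exp z))$, where $z$ runs through the dual lattice. If the support is small, only $z=0$ contributes. Rescaling the Haar measure alone would multiply both the operator and this constant by the same factor, so the constant can be normalized to 1. This proves (2). ∎

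**5.2. A neighborhood of the diagonal.** Let $O$ be an open ball around $e$, in exponential coordinates, such that 5.1(2) holds for supports in $OO^{-1}$. Make $C_c^\infty(O,P)$ a $P$-bimodule by $(a\cdot\beta\cdot b)(g)=a\beta(g)\alpha_g(b)$. Let
$$k(\beta)=\sum_nI(\beta)e_n\otimes e_n\in P\hat\otimes P$$
be the kernel of $I(\beta)$, where $(e_n)$ is a self-adjoint eigenbasis of the Laplacian. We abbreviate it to $k(\beta)'\otimes k(\beta)''$.

**Lemma.**

1. *$k(a\cdot\beta\cdot b)=a\,k(\beta)'\otimes k(\beta)''\,b$.*
2. *$k(\beta)'\alpha_g(k(\beta)'')=\beta(g)$ for $g\in O$.*
3. *On scalar functions, $k:C_c^\infty(O)\to P\hat\otimes P^{\rm op}$ is a \*-homomorphism with $(\tau\otimes\tau)k(\varphi)=\int\varphi\,dg$. It is equivariant for $\mathfrak c\oplus\mathfrak c$, which acts on functions by infinitesimal left and right translations.*

*Proof.* Assertion (1) holds because $I(a\cdot\beta\cdot b)=L_aI(\beta)L_b$. For (2), let $a\in P$. By 5.1(2),
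$$\tau\big(a\,k(\beta)'\alpha_g(k(\beta)'')\big)=\operatorname{Tr}\big(L_aI(\beta)\pi(g)^{-1}\big)=\tau(a\beta(g)).$$
By (1) and (2), $k(\varphi)k(\psi)=k\big(k(\varphi)'\cdot\psi\cdot k(\varphi)''\big)=k(\varphi\psi)$. The other parts of (3) follow from the definition. ∎

## 6. The Lie algebra $\operatorname{Out}(A)$

**6.1. Proposition.** *Let $P$ be as in section 5, with trivial center. Then*
$$\operatorname{Der}(P)=\mathfrak c_{\mathbb C}\oplus\overline{\operatorname{Int}}(P).$$

*Proof.* Let $X_i$ be a basis of $\mathfrak c$, with exponential coordinates $\xi_i$. Fix $\psi\in C_c^\infty(O)$ equal to 1 near $e$, and put $\psi_n(\xi)=\psi(n\xi)$. For $c\in P$ write $W(\beta)c=k(\beta)'\,c\,k(\beta)''$. We first show that
$$W(\psi_n\beta)c\to\tau(c)\beta(e)\quad\text{in }P,\qquad\text{for }\beta\in C^\infty(O,P).\tag{1}$$

By 5.2(3), $W$ restricts to a \*-representation of $C_c^\infty(O)$ on $\mathcal H$. It is therefore given by a spectral measure. Let $W_e$ be the projection belonging to the point $e$. For $X\in\mathfrak c$ and scalar $\varphi$ we have $[X,W(\varphi)]=W(\tilde X\varphi)$, where $\tilde X$ is infinitesimal conjugation.

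The vector fields $\tilde X$ are linear in $\xi$. So for smooth scalar $\varphi$, the iterated derivatives of $\psi_n\varphi$ along them are bounded uniformly in $n$, and those of positive order tend to zero pointwise. Hence $W(\psi_n\varphi)c\to\varphi(e)W_ec$ in $P$, and each seminorm is bounded by finitely many derivatives of $\varphi$. Expanding $\beta$ in a Fourier series near $e$ gives $W(\psi_n\beta)c\to\beta(e)W_ec$.

By 5.2(1), $W(\psi_n\cdot b)c=(W(\psi_n)c)b$. In the limit this shows that $W_ec$ is central, hence scalar. By 5.2(2), $W_e1=1$, so this scalar is $\tau(c)$. This proves (1).

Now let $D\in\operatorname{Der}(P)$ and put $\ell(\beta)=k(\beta)'D(k(\beta)'')$. By 5.2, $\ell$ is left $P$-linear and
$$\ell(\beta\cdot b)=\ell(\beta)b+\beta(e)D(b).\tag{2}$$
So $\beta\mapsto\ell(\xi_i\beta)$ is a continuous bimodule homomorphism. Put $c_i(D)=\ell(\xi_i\psi)$. If $\psi=1$ on the support of $\beta$, then $\beta=k(\beta)'\cdot\psi\cdot k(\beta)''$ by 5.2(2). Hence
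$$\ell(\xi_i\beta)=W(\beta)c_i(D).$$

For $b\in P$, Taylor's formula gives $\alpha_g(b)-b=\sum\xi_i(g)b_i(g)$. Here $b_i$ is smooth, depends linearly and continuously on $b$, and satisfies $b_i(e)=X_ib$. Taking $\beta=\psi_n$ in (2), we obtain for large $n$
$$D(b)=[b,\ell(\psi_n)]+\sum_iW(\psi_nb_i)\,c_i(D).\tag{3}$$
With $\lambda_i(D)=\tau(c_i(D))$, formulas (1) and (3) give
$$D=\sum_i\lambda_i(D)X_i-\lim_n\operatorname{ad}\ell(\psi_n).$$
The convergence is uniform on bounded sets, because $P$ is a Fréchet–Montel space.

The functionals $\lambda_i$ are continuous. Differentiating 5.2(2) at $e$ gives $\lambda_i(X_j)=\delta_{ij}$. Finally $\lambda_i(\operatorname{ad}a)=\tau(W(\xi_i\psi)a)=0$, since $W_e1=1$. So the sum is direct. ∎

**6.2. The fiber.** Let $F$ and $\mathfrak g$ be as in 2.3, and $\mathfrak c$ as in 4.1. Choose a minimal projection $p$ in the finite dimensional algebra of $\mathfrak c$-invariant elements. Let $\mathfrak o$ be the image of $\mathfrak c$ in the derivations of $P=pFp$. Then $P$ and $\mathfrak o$ satisfy the hypotheses of 6.1.

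There are finitely many $v_j\in Fp$ with $\sum v_jv_j^*=1$. Indeed, $\tau(p)$ lies in the $L^2$-closed convex hull of the $upu^*$, with $u$ unitary in $F$. This set is $C$-invariant, so we can argue as in 5.1. Thus $F$ and $P$ are Morita equivalent.

For $D\in\operatorname{Der}(F)$ let $D_p=pD(\cdot)p\in\operatorname{Der}(P)$. Then
$$\sum_{i,j}v_iD_p(v_i^*av_j)v_j^*=D(a)+\Big[\sum_iv_iD(v_i^*),a\Big].\tag{1}$$
The operation $D\mapsto D_p$ and the operation applied to $D_p$ on the left of (1) are continuous, and both preserve inner derivations. So 6.1 gives
$$\operatorname{Out}(F)=\mathfrak o_{\mathbb C}.$$
By (1), the kernel of $\mathfrak c\to\mathfrak o$ acts by inner derivations. Together with 4.1, this shows that the kernel of $\mathfrak g\to\operatorname{Out}(F)$ acts by inner derivations.

**6.3. Proof of theorem 2.2(1).** Let $D\in\operatorname{Der}(A)$. It preserves the center, and $\mathcal G$ is transitive. After subtracting an element of $\mathcal G_{\mathbb C}$ we may therefore assume that $D$ is $C^\infty(B)$-linear. By a partition of unity we may assume that it has compact support in a trivializing chart. Then $D$ is a smooth family $(D_t)$ of derivations of $F$.

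Apply 6.2(1) and 6.1(3) to each $D_t$. All the elements in these formulas depend smoothly on $t$. The bilinear maps $(b,c)\mapsto W(\psi_nb_i)c$ converge uniformly on compact sets, by the Banach–Steinhaus theorem. So the convergence holds with all derivatives in $t$, and $D$ is the sum of an element of $\mathcal G_{\mathbb C}$ and a limit of inner derivations.

Conversely, let $X\in\mathcal G_{\mathbb C}$ map to zero in $\operatorname{Out}(A)$. Then $X$ vanishes on the center, and each $X_t$ lies in the kernel of $\mathfrak g_{\mathbb C}\to\operatorname{Out}(F)$. These kernels form a subbundle. By 6.2 and a partition of unity, all its sections act by inner derivations. So $\operatorname{Out}(A)$ is the module of sections of the quotient algebroid, which is locally the complexification of $TU\times\mathfrak o$. ∎

## 7. The cohomology of $\underline\Omega_{\rm Out}(A)$

**7.1. Proposition.** *Let $P$ and $\mathfrak c$ be as in section 5. Then the Chern character defined by $\tau$ is an isomorphism $K_*(\bar P)\otimes\mathbb C\to H^*(\mathfrak c)$.*

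For commutative $P$ this amounts to Nomizu's theorem [19].

*Proof.* We use induction on $d=\dim\mathfrak c$. We prove at the same time that $\bar P$ lies in the bootstrap class, so that the Künneth theorem [22] holds for it. The case $d=0$ is clear.

*The dimensions agree.* By 5.1(1) there is $Z\in\mathfrak z$ on which $\Gamma$ takes exactly the values $2\pi\mathbb Z$. It generates an action of the circle. Let $Q$ be the fixed algebra and $\mathcal E$ the subspace on which $Z=2\pi i$. By 5.1(1) we have $\mathcal E\mathcal E^*=\mathcal E^*\mathcal E=Q$, and $\mathfrak q=\mathfrak c/\mathbb RZ$ acts faithfully on $Q$. So the induction hypothesis applies to $Q$.

By [2], $\bar P$ is the crossed product of $\bar Q$ by the invertible bimodule $\bar{\mathcal E}$. It is stably a crossed product by $\mathbb Z$ of an algebra Morita equivalent to $\bar Q$, so it lies in the bootstrap class. By [20] there is an exact sequence
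$$\cdots\to K_*(\bar Q)\xrightarrow{\,1-[\mathcal E]\,}K_*(\bar Q)\to K_*(\bar P)\to K_{*-1}(\bar Q)\to\cdots.\tag{1}$$

Choose a linear section $\sigma:\mathfrak q\to\mathfrak c$ and write $[\sigma X,\sigma Y]-\sigma[X,Y]=\theta(X,Y)Z$. The Gysin sequence of this central extension is
$$\cdots\to H^{*-2}(\mathfrak q)\xrightarrow{\,\theta\,}H^*(\mathfrak q)\to H^*(\mathfrak c)\to H^{*-1}(\mathfrak q)\to\cdots.\tag{2}$$

The section $\sigma$ defines a connection on the bimodule $\mathcal E$ with scalar curvature $2\pi i\theta$. Tensoring with $\mathcal E$ preserves traces of endomorphisms, because $\sum\tau(x_j^*qx_j)=\tau(q)$ whenever $\sum x_jx_j^*=1$. The tensor product connection therefore gives
$$\operatorname{ch}(V\otimes_Q\mathcal E)=e^\theta\operatorname{ch}(V),$$
and the same holds after suspension.

By induction, $1-[\mathcal E]$ thus corresponds to multiplication by $1-e^\theta$ on $H^*(\mathfrak q)$. This is $\theta$ times an invertible element, so it has the same kernel and image as multiplication by $\theta$. Comparing (1) and (2) gives
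$$\dim K_*(\bar P)\otimes\mathbb C=\dim H^*(\mathfrak c).$$

*The character is surjective.* By 5.2(3), $k$ extends to a \*-homomorphism $C_0(O)\to\bar P\otimes\bar P^{\rm op}$. Let $\delta$ be the image of the Bott class of the ball $O$.

For $Y=(Y',Y'')\in\mathfrak c\oplus\mathfrak c$ let $\tilde Y$ be the corresponding vector field on $C$. Up to a fixed sign, its value at $e$ is $Y'-Y''$. Send a compactly supported form $\eta$ on $O$ to the cochain
$$(Y_1,\dots,Y_j)\mapsto\int\eta(\tilde Y_1,\dots,\tilde Y_j)\,dg.\tag{3}$$
This is a chain map, since Haar measure is bi-invariant. By 5.2(3) and naturality, it carries the ordinary Chern character of the Bott class to $\operatorname{ch}(\delta)$.

Up to sign, that ordinary character is represented by any compactly supported $d$-form of integral 1. Let its support shrink to $e$. Then (3) tends to a nonzero multiple of
$$\prod_{i=1}^d(\xi_i\otimes1-1\otimes\xi_i)\in\textstyle\bigwedge\mathfrak c^*\otimes\bigwedge\mathfrak c^*.\tag{4}$$
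The complex is finite dimensional, so this multiple of (4) represents $\operatorname{ch}(\delta)$.

The tensor (4) is nondegenerate, since it pairs each monomial with the complementary one. As it is closed, it defines an isomorphism from the chain complex of $\mathfrak c$ onto the cochain complex. Hence $\operatorname{ch}(\delta)$ is a nondegenerate element of $H^*(\mathfrak c)\otimes H^*(\mathfrak c)$.

By the Künneth theorem, a nonzero multiple of $\delta$ is a sum of exterior products. So $\operatorname{ch}(\delta)$ lies in $\operatorname{ch}(K_*(\bar P)\otimes\mathbb C)\otimes H^*(\mathfrak c)$. By nondegeneracy the character is surjective. Since the dimensions agree, it is bijective. ∎

**7.2. Proof of theorem 2.2(2).** First let $B$ be a point, so that $A=F$. In the notation of 6.2, choose the splitting $\nabla$ with values in $\mathfrak c_{\mathbb C}$. Then $\Theta$ commutes with $P$, so $\Theta p=\vartheta p$ for a scalar 2-cocycle $\vartheta$. For a finitely generated projective $F$-module $V$, the definition in 2.4 gives
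$$\operatorname{ch}_F(V)=\tau(p)\,e^{\vartheta/2\pi i}\operatorname{ch}_P(Vp).$$
The same holds after suspension. The map $V\mapsto Vp$ is an isomorphism on K-theory, and the factor in front is invertible. So the assertion follows from 7.1.

In general, $\bar A$ is the algebra of continuous sections of a locally trivial bundle with fiber $\bar F$. For a closed set $X\subset B$, let $K(X)$ be the complexified K-theory of the sections over $X$. Let $H(X)$ be the cohomology of the germs along $X$ of forms in $\underline\Omega_{\rm Out}(A)$. Projections and invertible elements over $X$ can be approximated by smooth ones defined near $X$. So 2.4 defines maps $\operatorname{ch}:K(X)\to H(X)$ compatible with restriction.

Both theories have Mayer–Vietoris sequences. In both, the boundary map is obtained by suspending and then pulling back along a cut-off function. So $\operatorname{ch}$ commutes with the boundary maps up to sign.

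Triangulate $B$ so that each simplex lies in a trivializing chart. For a simplex $X$, restriction to a fiber is an isomorphism $K(X)\cong K_*(\bar F)\otimes\mathbb C$, by homotopy invariance. It is also an isomorphism $H(X)\cong H^*(\mathfrak o)$, by 6.3 and the Poincaré lemma. So $\operatorname{ch}$ is bijective for simplices, by the first paragraph.

Every other nonempty subcomplex is the union of two proper subcomplexes. By the five lemma and induction, $\operatorname{ch}$ is bijective for all subcomplexes, and in particular for $B$. ∎

**7.3. Corollary.** *The cohomology of $\underline\Omega_{\rm Out}(A)$ is finite dimensional. The dimensions of its even and odd parts depend only on the C\*-algebra $\bar A$, and only on its homotopy type.*

*Proof.* Finite dimensionality follows from the induction in 7.2, and the rest from 2.2(2). ∎

The theorem can also be read in the other direction, as a topological restriction on smooth structures.

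**7.4. Corollary.** *Let $A$ be an infinite dimensional compact non-commutative manifold with trivial center. Then*
$$\operatorname{rank}K_0(\bar A)=\operatorname{rank}K_1(\bar A)\ge\dim\operatorname{Out}(A)\ge2.$$
*If $\bar A$ is an irrational rotation algebra, then $A$ is Morita equivalent to a smooth non-commutative 2-torus.*

*Proof.* Use the notation of 6.2 and let $d=\dim\mathfrak o$. If $d\le2$, the nilpotent Lie algebra $\mathfrak o$ is abelian. By 5.1 and ergodicity, each $P_\chi$ is then spanned by a unitary, so $P$ is a smooth non-commutative $d$-torus. For $d\le1$ it would be commutative, which the hypotheses exclude. Hence $d\ge2$.

The Euler characteristic of $H^*(\mathfrak o)$ is zero. By Dixmier's theorem on nilpotent Lie algebras [8], $\dim H^j(\mathfrak o)\ge2$ for $0<j<d$. So the even and odd parts have the same dimension, which is at least $d$. Now apply 2.2(2). For an irrational rotation algebra both ranks are 2, so $d=2$. ∎

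For example, no infinite dimensional simple AF algebra is the completion of a compact non-commutative manifold. Connes and Khalkhali [7] discuss exotic smooth structures on the non-commutative 2-torus. By 7.4, for every irrational angle, a smooth structure with enough derivations in the sense of 2.1 is standard up to Morita equivalence.
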